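\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{Th}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bd}{{\boldsymbol \delta}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Classification of Darboux Transformations\\
of Quadrilateral Lattices by\\
Generalized Casorati Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, with no genericity assumption, all difference operators that
map the solutions of one system of discrete Laplace equations on $\Z^N$ onto
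those of another. Each is a multi-Casorati determinant whose columns may be
renewed from one layer of the lattice to the next. The iterated Levy
transformations of Liu and Ma\~nas are the case of fixed columns, which we
characterize intrinsically. The discrete form of Darboux's factorization
conjecture is proved in every dimension for operators with nonvanishing
extreme coefficients. Without this restriction it fails on every lattice, and
we prove a corrected version. For $N\geq3$ there are transformations that
cannot be split into factors of any prescribed order. A new dressing of the
Cartesian lattice illustrates the results.
\end{abstract}
\newpage

{\bf 1}.
Quadrilateral lattices, the discrete counterpart of conjugate nets, form an
integrable system \cite{bk,ds} with a well developed theory of
transformations \cite{dsm,dn}. The simplest of these, the Levy and Laplace
transformations, are given by difference operators: each new point is a
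combination of nearby old points. Liu and Ma\~nas \cite{lm} iterated the Levy
transformation and expressed the outcome through a multi-Casorati determinant
built from $M$ fixed solutions of the linear problem.

One may ask whether these determinants, together with the Laplace
transformations, give all transformations by difference operators. For one
hyperbolic differential equation the corresponding conjecture goes back to
Darboux. Shemyakova \cite{sh} proved it when the Laplace series is long
enough; for other differential operators see \cite{hs}. Smirnov \cite{sm}
obtained the analogue for one difference equation, that is, for $N=2$. His
computations treat each quantity by which they divide as either identically
zero or nowhere zero. For functions on a lattice this is a real restriction,
and we know of no earlier classification without it, or for $N\geq3$.

The purpose of this letter is to give that classification. We enlarge the
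determinant of \cite{lm} by letting some of its columns depend on one lattice
coordinate, and we prove that the enlarged formula contains every
transformation. This decides when Darboux's conjecture holds on the lattice
and what has to replace it. The adjoint Levy and fundamental transformations
involve summations, so they lie outside the class considered here.

Some ingredients come from earlier work. Spans of coordinate lines, in a
lattice lifted to maximal dimension, are used in \cite{bf,af}. Consecutive
layers of a lattice are fundamental transforms of one another \cite{dsm}, and
the slides of \S6 can be seen as an instance of the permutability of such
transformations. The argument of \S5 is modelled on the splitting of banded
matrices into elementary banded factors, cf.\ \cite{st}.

The letter is organized as follows. In \S2 we describe the solutions that
vanish on half-spaces. The main result is in \S3. In \S4 we single out the
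determinants of \cite{lm}, in \S5 we prove the corrected factorization
theorem, and in \S6 we give the counterexamples. The Cartesian lattice is
treated in \S7. Two lemmas are proved in the Appendix.

\medskip
{\bf 2}.
Let $N\geq2$, let $T_i$ be the unit shift of $n_i$ in $\bn\in\Z^N$, and put
$\Delta_i=T_i-1$. Consider a quadrilateral lattice in which no three vertices
of an elementary quadrilateral are collinear. Its homogeneous coordinates
satisfy equations
\begin{equation}\label{lap}
c^{11}_{ij}T_iT_j\psi+c^{10}_{ij}T_i\psi+c^{01}_{ij}T_j\psi+c^{00}_{ij}\psi=0,
\qquad i<j,
\end{equation}
whose coefficients vanish nowhere. The \emph{cross} $C(\bn)$ is the union of
the $N$ coordinate lines through $\bn$. We call \eqref{lap} a \emph{Laplace
system} if it is compatible: for every $\bn$, arbitrary values on $C(\bn)$
extend to a solution on $\Z^N$. When the constants are solutions, \eqref{lap}
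has the affine form
\begin{equation}\label{aff}
\Delta_i\Delta_j\bx=(T_iA_{ij})\Delta_i\bx+(T_jA_{ji})\Delta_j\bx .
\end{equation}
The Lam\'e coefficients, tangent vectors and rotation coefficients are then
defined by
\begin{equation}\label{lame}
\Delta_jH_i=A_{ij}H_i,\qquad \Delta_i\bx=(T_iH_i)\bX_i,\qquad
\Delta_iH_j=Q_{ij}T_iH_i .
\end{equation}
We work over $\R$, but everything below also holds over $\mathbb C$.

Let $S$ be the space of scalar solutions of a Laplace system. Let $u(\bn)$ be
the functional of evaluation at $\bn$, and $U$ the span of these functionals.
A \emph{box} is a product of $N$ nonempty intervals, finite or not. If $\bn$
lies in a box $B$, then \eqref{lap} expresses the values of a solution on $B$
through its values on $B\cap C(\bn)$, by induction on the distance from $\bn$.
Hence the $u(\bp)$, $\bp\in C(\bn)$, form a basis of $U$, and $S$ is the full
dual of $U$.

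Greek indices run over the $2N$ signed directions $\pm1,\dots,\pm N$, with
$n_{-i}:=-n_i$ and $\be_{-i}:=-\be_i$. For $\ba=(a_\alpha)\in\Z^{2N}$ we put
\[
|\ba|:=\sum_\alpha a_\alpha,\qquad
B(\ba):=\{\bn:\ n_\alpha\geq a_\alpha\text{ for all }\alpha\},
\]
and $\bd_\beta=(\delta_{\alpha\beta})$ denotes a unit vector of $\Z^{2N}$.
Define
\[
S_\alpha(a):=\{\psi\in S:\ \psi(\bn)=0\text{ whenever }n_\alpha\geq a\}.
\]
A half-space is a box. So, for any $\bn$ with $n_\alpha\geq a$, the space
$S_\alpha(a)$ consists of the solutions whose restriction to $C(\bn)$ is
supported on the ray $\{\bn-k\be_\alpha:\ k>n_\alpha-a\}$. Three facts follow.
\begin{itemize}
\item[(S1)] $S_\alpha(a)$ has codimension one in $S_\alpha(a+1)$. The elements
of $S_\alpha(a+1)\setminus S_\alpha(a)$ vanish nowhere on the layer
$n_\alpha=a$.
\item[(S2)] If $B(\ba)\neq\emptyset$, the sum
$S(\ba):=\sum_\alpha S_\alpha(a_\alpha)$ is direct and has codimension
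$1-|\ba|$. It consists of the solutions that vanish on $B(\ba)$.
\item[(S3)] $S=\bigoplus_\alpha S_\alpha(n_\alpha+\delta_{\alpha\beta})$ for
all $\bn$ and $\beta$.
\end{itemize}

A \emph{Darboux transformation} is a finite sum
$D=\sum_\bv d_\bv(\bn)T^\bv$ that maps $S$ onto the solution space $S'$ of a
Laplace system. We require ``onto'' so that the transform of the general
lattice is again general. Operators that agree on $S$ are identified.
Multiplication by a nowhere vanishing function is called a \emph{gauge}.
We say that $D$ has \emph{type} $\br\in\Z^{2N}$, and \emph{order} at most
$|\br|$, if
\[
D\,S_\alpha(a-r_\alpha)\subset S'_\alpha(a)\qquad\text{for all }\alpha,a .
\]
This is the case if only shifts with $v_\alpha\geq-r_\alpha$ occur in $D$. For
instance, $T_i$ has type $\bd_{-i}-\bd_i$.

The \emph{Levy transformation} in the direction $i$ is, up to gauge,
\[
\psi\mapsto(T_i\phi)\psi-\phi\,T_i\psi ,
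\]
where $\phi\in S$ vanishes nowhere. It has type $\bd_{-i}$. The \emph{Laplace
transformation} ${\cal L}_{ij}$ assigns to $\bn$ the common point of the line
through $u(\bn),u(\bn+\be_i)$ and the line through
$u(\bn-\be_j),u(\bn-\be_j+\be_i)$ \cite{dsm}. It has type
$\bd_{-i}-\bd_{-j}$. We use these names only in the nondegenerate case, that
is, when the operators are Darboux transformations.

Finally, countably many nonzero real polynomials in countably many variables
can be made simultaneously nonzero. It suffices to give the variables values
that are algebraically independent over the field generated by the
coefficients. Such values are called \emph{generic}.

\medskip
{\bf 3}.
By a \emph{flag} we mean a sequence of subspaces $Z(a)\subset S$, $a\in\Z$,
each of codimension one in the next. A \emph{frame} consists of a subspace
$\Phi\subset S$ and $2N$ flags $Z_\alpha$ such that
\begin{itemize}
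\item[(F1)] every $Z_\alpha(a)$ contains $\Phi$ and some $S_\alpha(b)$;
\item[(F2)] $S/\Phi=\bigoplus_\alpha
Z_\alpha(n_\alpha+\delta_{\alpha\beta})/\Phi$ for all $\bn$ and $\beta$.
\end{itemize}
The frame has \emph{type} $\br$ if $S_\alpha(a-r_\alpha)\subset Z_\alpha(a)$
for all $\alpha,a$.

The flags of such a frame can be built layer by layer. The quotient
\[
E_\alpha(a):=Z_\alpha(a)/S_\alpha(a-r_\alpha)
\]
is a space of solutions on the half-space $n_\alpha\geq a-r_\alpha$, and its
dimension $h_\alpha$ does not depend on $a$. Restriction to the next
half-space maps $E_\alpha(a)$ into $E_\alpha(a+1)$, with a kernel of dimension
at most one. If this map is injective, it determines $E_\alpha(a+1)$.
Otherwise one solution has died out, and it is replaced by a new one of our
choice. The only constraint is (F2), which says that certain determinants do
not vanish.

Given integers $m_1,\dots,m_N\geq0$ with sum $L$, we introduce the column
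\[
w(\psi):=(\psi,\,T_1\psi,\dots,T_1^{m_1}\psi,\,\dots,\,
T_N\psi,\dots,T_N^{m_N}\psi)^{\operatorname t}
\]
and the multi-Casorati determinant
\[
|\chi^1,\dots,\chi^L,\psi|:=\det\big(w(\chi^1),\dots,w(\chi^L),w(\psi)\big).
\]
After elementary row operations, the lattice of \cite{lm} reads
$|\phi^1,\dots,\phi^L,\bx|/|\phi^1,\dots,\phi^L,1|$, where the $\phi^k\in S$
are the potentials denoted there by $\Omega(\xi^k,H)$.

We rely on the following lemma, which is proved in the Appendix.

\begin{lem}\label{frame}
For any frame, $\Lambda(\bn):=\sum_\alpha Z_\alpha(n_\alpha)$ is a hyperplane
of $S$. Choose a nonzero functional $u_Z(\bn)$ vanishing on it, and put
$D_Z\psi(\bn):=\langle u_Z(\bn),\psi\rangle$.
\begin{itemize}
\item[(i)] If $B(\ba)\neq\emptyset$, the sum
$Z(\ba):=\sum_\alpha Z_\alpha(a_\alpha)$ is direct modulo $\Phi$ and has
codimension $1-|\ba|$. Its annihilator is spanned by the $u_Z(\bp)$,
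$\bp\in B(\ba)$.
\item[(ii)] $D_Z$ maps $S$ onto the solution space $S'$ of a Laplace system.
Moreover $\Phi\subset\ker D_Z$ and $Z_\alpha(a)\subset D_Z^{-1}S'_\alpha(a)$,
and the second inclusion is an equality if the first one is.
\item[(iii)] Let $Y$ be another frame with
$Y_\alpha(a-s_\alpha)\subset Z_\alpha(a)$ for all $\alpha,a$, where
$s_\alpha\geq0$. Then $D_Z=FD_Y$ for a Darboux transformation $F$ that
contains only shifts with $v_\alpha\geq-s_\alpha$.
\end{itemize}
\end{lem}

Our main result is the following.

\begin{Th}\label{main}
\begin{itemize}
\item[(a)] Take a frame of type $r_i=0$, $r_{-i}=m_i\geq0$. For each $\bn$ one
can choose $\chi_\bn^1,\dots,\chi_\bn^L\in\bigcup_\alpha Z_\alpha(n_\alpha)$
whose columns $w$ are independent at $\bn$, and
\begin{equation}\label{det}
D\psi(\bn)=|\chi_\bn^1,\dots,\chi_\bn^L,\psi|(\bn)
\end{equation}
is a Darboux transformation.
\item[(b)] Up to a shift and a gauge, every Darboux transformation $D$ of
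every Laplace system has the form \eqref{det}. Exactly one frame that produces
$D$ has $\Phi=\ker D$, namely $Z_\alpha(a)=D^{-1}S'_\alpha(a)$. We call it the
frame of $D$.
\item[(c)] For a frame of any type $\br$, the numbers $M:=\dim\Phi$ and
$h_\alpha$ are finite, and
\begin{equation}\label{index}
h_\alpha\geq M,\qquad |\br|=M+\sum_\alpha(h_\alpha-M).
\end{equation}
In particular $\dim\ker D\leq|\br|$ for every $D$ of type $\br$.
\item[(d)] In (a), choose
$\theta_\beta(a)\in Z_\beta(a+1)\setminus Z_\beta(a)$. If $1\in S$ and $D1$
vanishes nowhere, the new lattice and its Lam\'e coefficients are
\[
\bx'=\frac{|\chi_\bn^1,\dots,\chi_\bn^L,\bx|}{|\chi_\bn^1,\dots,\chi_\bn^L,1|},
\qquad
H_i'=\frac{|\chi_\bn^1,\dots,\chi_\bn^L,\theta_{-i}(-n_i)|}
{|\chi_\bn^1,\dots,\chi_\bn^L,1|},
\]
and $\bX'_i$, $Q'_{ij}$ follow from \eqref{lame}.
\end{itemize}
\end{Th}

\begin{proof}
(a) The map $\psi\mapsto w(\psi)(\bn)$ sends $S$ onto $\R^{L+1}$. By (S2) its
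kernel is $\sum_\alpha S_\alpha(n_\alpha-r_\alpha)$, which lies in
$\Lambda(\bn)$. So the image of $\Lambda(\bn)$ has dimension $L$, the
$\chi_\bn^k$ exist, and \eqref{det} is a nonzero functional vanishing on
$\Lambda(\bn)$. Thus $D=D_Z$, and Lemma~\ref{frame}(ii) applies.

(b) After a shift we may assume that $D$ contains only shifts with
$0\leq v_i\leq m_i$. Put $\Phi=\ker D$ and $Z_\alpha(a)=D^{-1}S'_\alpha(a)$.
Since $D$ identifies $S/\Phi$ with $S'$, properties (S1) and (S3) of $S'$ show
that this is a frame. It has the type required in (a). The functional
$\psi\mapsto D\psi(\bn)$ is nonzero and vanishes on $\Lambda(\bn)$, so it is
proportional to \eqref{det}. Uniqueness is part of Lemma~\ref{frame}(ii).

(c) Take $\ba$ with $B(\ba)$ and $B(\ba-\br)$ nonempty. By (S2) and
Lemma~\ref{frame}(i), $S(\ba-\br)$ has codimension $|\br|$ in $Z(\ba)$. Any
finite-dimensional subspace of $\Phi$ meets $S(\ba-\br)$ trivially once the box
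is large enough, so $M\leq|\br|$. The addition map
$\bigoplus_\alpha Z_\alpha(a_\alpha)\to Z(\ba)$ is onto, and it is injective on
$\bigoplus_\alpha S_\alpha(a_\alpha-r_\alpha)$. Its kernel consists of the
$2N$-tuples in $\Phi$ with zero sum, and has dimension $(2N-1)M$. Passing to
quotients gives
\[
\sum_\alpha h_\alpha=|\br|+(2N-1)M ,
\]
which is the equality in \eqref{index}. For $a$ sufficiently negative we have
$\Phi\cap S_\alpha(a-r_\alpha)=0$, whence $h_\alpha\geq M$. The last assertion
follows by applying this to the frame of $D$.

(d) After division by $D1$, the constants solve the new system, so it has the
form \eqref{aff} with some $A'_{ij}$. The solution
$\theta'=D\theta_{-i}(-a)/D1$ vanishes for $n_i<a$, and by (F2) it vanishes
nowhere on the layer $n_i=a$. Writing \eqref{aff} for $\theta'$ at the points
with $n_i=a-1$, we get $\Delta_j\theta'=A'_{ij}\theta'$ on the layer $n_i=a$.
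This is the first equation in \eqref{lame}.
\end{proof}

Formula \eqref{det} is most transparent when no nonzero element of $\Phi$
vanishes on a half-space. Let $\phi^1,\dots,\phi^M$ be a basis of $\Phi$, and
let $\Theta_\alpha(a)$ be a list of $h_\alpha-M$ solutions spanning a complement
of $\Phi\oplus S_\alpha(a-r_\alpha)$ in $Z_\alpha(a)$. Then
\[
D\psi(\bn)=\big|\phi^1,\dots,\phi^M,\Theta_1(n_1),\Theta_{-1}(-n_1),\dots,
\Theta_N(n_N),\Theta_{-N}(-n_N),\psi\big|(\bn),
\]
and (F2) says that this determinant is nonzero for
$\psi=\theta_\beta(n_\beta)$. The formula of \cite{lm} is the case where all
the lists $\Theta_\alpha$ are empty.

\medskip
{\bf 4}.
We now recognize that case from the operator itself. Call $D$ \emph{strict} if
it has a type $\br$ such that
\[
D\,S_\alpha(a+1-r_\alpha)\not\subset S'_\alpha(a)\qquad\text{for all }\alpha,a .
\]
Products of strict transformations are strict, because the maps induced on the
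one-dimensional quotients in (S1) are nonzero.

Strictness is a condition on extreme coefficients. Suppose that $r_i=0$ and
$r_{-i}=m_i\geq1$ for all $i$. Using \eqref{lap}, we can write $D$ uniquely as
$d_0+\sum_i\sum_{k=1}^{m_i}d_{ik}T_i^k$. By (S1), the condition for $\alpha=-i$
says that $d_{im_i}$ vanishes nowhere. The condition for $\alpha=i$ says the
same about the expression of $D$ on the cross through the opposite corner
$\bn+\sum_jm_j\be_j$.

\begin{Th}\label{strict}
A Darboux transformation is strict if and only if it is produced by a frame of
the form
\begin{equation}\label{cas}
Z_\alpha(a)=\Phi\oplus S_\alpha(a-r_\alpha).
\end{equation}
In this case $\Phi=\ker D$ and $M=|\br|$. Put $m_i=r_i+r_{-i}$. The following
hold up to a shift and a gauge.
\begin{itemize}
\item[(a)] If all $m_i\geq0$, then $D\psi=|\phi^1,\dots,\phi^M,\psi|$ for a
basis of $\Phi$, and $D$ is a product of Levy transformations, $m_i$ of them in
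the direction $i$.
\item[(b)] Suppose that $S=\bigoplus_\alpha S_\alpha(a_\alpha)$ whenever
$|\ba|=1$; that is, all iterated Laplace transforms of the system are
nondegenerate. Then $D$ is a product of Laplace and Levy transformations,
whatever the signs of the $m_i$.
\end{itemize}
\end{Th}

\begin{proof}
Let $D$ be strict, and take its frame. The restriction maps
$E_\alpha(a)\to E_\alpha(a+1)$ are injective, hence bijective. So each element
of $E_\alpha(a)$ extends to larger and larger half-spaces. The extensions glue
to a solution that lies in every $Z_\alpha(a')$, and thus in $\ker D$.
Therefore $\Phi\to E_\alpha(a)$ is onto. It is bijective since
$h_\alpha\geq M$, and this is \eqref{cas}.

Conversely, for a frame \eqref{cas} we have $h_\alpha=M$, so $M=|\br|$. As
$\dim\ker D\leq|\br|$, we get $\Phi=\ker D$, and \eqref{cas} is the frame of
$D$. The sum $\Phi\oplus S_\alpha(a+1-r_\alpha)$ is direct, so
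$S_\alpha(a+1-r_\alpha)\not\subset Z_\alpha(a)$ and $D$ is strict.

(a) We may assume $r_i=0$. The determinant formula is then \eqref{det}. For the
factorization we use induction on $M$, the case $M=0$ being a gauge. Choose $i$
with $m_i\geq1$ and put $\br'=\br-\bd_{-i}$. By (S3), each sum
\[
\Sigma(\bn,\beta)=\sum_\alpha
S_\alpha(n_\alpha+\delta_{\alpha\beta}-r'_\alpha)
\]
is direct and has codimension $M-1$. By (F2) it spans $S$ together with $\Phi$,
so it meets $\Phi$ in a line. Choose a hyperplane $\Phi'\subset\Phi$ that
contains none of these countably many lines. Then $\Phi'$ and the flags
$\Phi'\oplus S_\alpha(a-r'_\alpha)$ form a frame. Let $D'$ be its
transformation.

By Lemma~\ref{frame}(iii), $D=(b+cT_i)D'$ for some functions $b,c$. The first
factor kills $D'\phi$, where $\phi\in\Phi\setminus\Phi'$. If $D'\phi(\bn)=0$,
then the hyperplane $\Lambda'(\bn)$ of the new frame contains
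\[
\Phi+\sum_\alpha S_\alpha(n_\alpha+\delta_{\alpha,-i}-r_\alpha),
\]
which is all of $S$ by (F2). This is impossible. So $D'\phi$ vanishes nowhere,
and $b+cT_i$ is a Levy transformation.

(b) The hypothesis says that, for each $\br^0$ with $|\br^0|=0$, the flags
$S_\alpha(a-r^0_\alpha)$ form a frame with $\Phi=0$. Its transformation $D_0$
is bijective and maps these flags onto those of the new system. Adding
$\bd_{-i}-\bd_i$ to $\br^0$ composes $D_0$ with $T_i$. Adding
$\bd_{-i}-\bd_{-j}$ composes it with ${\cal L}_{ij}$, because by (S2) the new
functional lies on both lines that define ${\cal L}_{ij}$. Hence $D_0$ is a
product of shifts and Laplace transformations.

Since $|\br|\geq0$, we can choose $\br^0$ with $r^0_\alpha\leq r_\alpha$ for all
$\alpha$. By Lemma~\ref{frame}(iii), $D=FD_0$. Here $F$ is strict of type
$\br-\br^0$, so (a) applies to it.
\end{proof}

Every Darboux transformation of the form $|\phi^1,\dots,\phi^M,\psi|$ is
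strict. Indeed, \eqref{index} forces $h_\alpha=M$, and no nontrivial
combination of the $\phi^k$ vanishes on a half-space, since the determinant
would vanish there. Thus \emph{the determinants of \cite{lm} are exactly the
strict transformations with all $m_i\geq0$}. The Laplace transformations are
strict as well, because $|\br|=0$ forces $M=h_\alpha=0$. Part (b) extends the
factorization theorem of \cite{sm} to all $N$.

\medskip
{\bf 5}.
For transformations that are not strict, more elementary factors are needed. We
say that a Darboux transformation is of \emph{first order} if it has the form
$b+cT_i$ or $b+cT_i^{-1}$, where the functions $b$ and $c$ may have zeros. The
proof of the next lemma is in the Appendix.

\begin{lem}\label{inter}
Let $A$ and $Z$ be flags such that $A(a)$ has finite positive codimension in
$Z(a)$. Then there is a flag $Y$ with $A(a)\subset Y(a)\subset Z(a)$ and
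$\dim Y(a)/A(a)=1$ for all $a$.
\end{lem}

\begin{Th}\label{fact}
Let $D$ be a Darboux transformation of an arbitrary Laplace system, of type
$\br$ with all $r_i+r_{-i}\geq0$. Suppose that no nonzero element of $\ker D$
vanishes on a half-space $n_\alpha\geq a$, and put $K=|\br|-\dim\ker D$. Then
there is a product $P$ of $K$ Levy transformations such that, up to a shift and
a gauge, $PD$ is a product of $|\br|+K$ Darboux transformations of first order.
\end{Th}

\begin{proof}
Take the frame of $D$. By hypothesis
$Y^0_\alpha(a):=\Phi\oplus S_\alpha(a-r_\alpha)$ is a flag. Its codimension in
$Z_\alpha(a)$ is $k_\alpha=h_\alpha-M$, and $\sum_\alpha k_\alpha=K$ by
\eqref{index}. Lemma~\ref{inter} gives flags
\[
Y^0_\alpha\subset Y^1_\alpha\subset\dots\subset Y^{k_\alpha}_\alpha=Z_\alpha ,
\]
each of codimension one in the next. For $0\leq s_\alpha\leq k_\alpha$ put
\[
G^\bs_\alpha(a):=Y_\alpha^{s_\alpha}(a-s_\alpha).
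\]
This space contains $\Phi$ and has codimension $k_\alpha$ in $Z_\alpha(a)$. By
(F2), each sum $\sum_\alpha G^\bs_\alpha(n_\alpha+\delta_{\alpha\beta})$ is
therefore direct modulo $\Phi$ and has codimension $K$ in $S$.

There are countably many such sums, and each contains all the solutions that
vanish on some finite box. So $K$ solutions with generic values on
$C(\boldsymbol 0)$ span a common complement $\Psi$ of all of them. For every
$\bs$, the space $\Phi\oplus\Psi$ and the flags $G^\bs_\alpha\oplus\Psi$ then
form a frame. Let $D_\bs$ be its transformation.

For $\bs=\boldsymbol 0$ the frame has the form \eqref{cas}. By
Theorem~\ref{strict}(a), $D_{\boldsymbol 0}$ is a product of $|\br|$ Levy
transformations and a shift. Next,
$G^\bs_\alpha(a-1)\subset G_\alpha^{\bs+\bd_\alpha}(a)$, and the other flags do
not change when $s_\alpha$ is increased. By Lemma~\ref{frame}(iii),
$D_{\bs+\bd_\alpha}=FD_\bs$ with $F$ of first order.

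After $K$ such steps we reach $s_\alpha=k_\alpha$ for all $\alpha$, where the
flags are $Z_\alpha(a-k_\alpha)\oplus\Psi$. They are the preimages under $D$ of
the flags $D\Psi\oplus S'_\alpha(a-k_\alpha)$, which form a frame \eqref{cas} in
$S'$. By Theorem~\ref{strict}(a) again, the last transformation is $PD$, up to a
shift, with $P$ a product of $K$ Levy transformations.
\end{proof}

The theorem covers all injective and all strict transformations, and it places
no condition on the Laplace invariants. The auxiliary factor $P$ keeps every
intermediate lattice nondegenerate.

\medskip
{\bf 6}.
We now show that the hypotheses of the last two theorems cannot be dropped. Fix
a direction $i$ and solutions $\sigma_a\in S_i(a+1)\setminus S_i(a)$. For even
$a$ put $\vartheta_a=\sigma_{a-1}+t_a\sigma_a$ with $t_a\in\R$, and define the
\emph{slide}
\begin{equation}\label{slide}
D\psi(\bn)=\begin{cases}
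\psi(\bn)-\dfrac{\vartheta_{n_i}(\bn)}{\vartheta_{n_i}(\bn-\be_i)}\,
\psi(\bn-\be_i),& n_i\text{ even},\\[3mm]
\psi(\bn),& n_i\text{ odd}.
\end{cases}
\end{equation}
It moves each even layer along the edges that join it to the previous layer.

\begin{pro}\label{slides}
For every Laplace system and generic $t_a$, the slide \eqref{slide} is an
invertible Darboux transformation of first order. It is not a product of Levy
transformations, Laplace transformations, shifts and gauges. Neither is $PD$,
for any such product $P$.
\end{pro}

\begin{proof}
Take $\Phi=0$ and $Z_i(a)=S_i(a-1)\oplus\R\vartheta_a$ for even $a$, and let
$Z_\alpha(a)=S_\alpha(a)$ in all other cases. Each instance of (F2) involves at
most one $t_a$. It holds for $t_a=0$ and excludes at most one value, so for
generic $t_a$ we have a frame. For $n_i=a$ even, (F2) with $\beta=-i$ says that
$\vartheta_a(\bn-\be_i)\neq0$. By (S2), $u_Z(\bn)$ is a combination of $u(\bn)$
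and $u(\bn-\be_i)$, and it kills $\vartheta_a$. Thus $D_Z$ is \eqref{slide}. The
inverse is obtained by changing the minus sign before the fraction to a plus.

Define the level of a nonzero $\psi\in\bigcup_bS_i(b)$ as the least $b$ with
$\psi\in S_i(b)$. A strict transformation changes all levels by the same
constant $r_i$. If $P$ and $PD$ were strict, $D$ would therefore do so too. But
for even $a$ the slide lowers the level of $\vartheta_a$ from $a+1$ to $a$, and
raises that of $\sigma_{a-1}$ from $a$ to $a+1$. Since all the transformations
listed in the statement are strict, the claim follows.
\end{proof}

This applies in particular when $N=2$ and the Laplace series is infinite. So the
convention on nonvanishing used in \cite{sm} is essential there. The next result
shows that, on special lattices, no bound on the order of the factors is
possible.

\begin{pro}\label{prime}
Let $N\geq3$ and $k\geq1$, or let $N=2$ and $k=1$. There is a Darboux
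transformation $D$ with $\dim\ker D=Nk$ and the following property. Whenever
$PD=F_q\cdots F_1$ with Darboux transformations $P,F_1,\dots,F_q$, some $F_t$
has a kernel of dimension at least $Nk$, and hence order at least $Nk$.
\end{pro}

\begin{proof}
Start from the system $\Delta_i\Delta_j\psi=0$, whose solutions are
$\psi=\sum_i\gamma_i(n_i)$. Let $V_i$ be the space of functions of $n_i$
supported in $[1,k]$, and put $V=\bigoplus_iV_i$. Let $S^0$ consist of the
solutions for which each $\gamma_i$ is constant on $[0,k]$. Then
$S=S^0\oplus V$. Take $2N$ generic maps $g_\alpha\in GL(V)$, extend them by the
identity on $S^0$, and put
\[
Z_\alpha(a):=g_\alpha S_\alpha(a),\qquad V^{\pm i}:=g_{\pm i}V_i .
\]
For $a\leq-k$ we have $Z_\alpha(a)=S_\alpha(a)$. Each instance of (F2), with
$\Phi=0$, is then the nonvanishing of a polynomial in the $g_\alpha$, and it
holds when all $g_\alpha=1$. So we have a frame. Since $Z(\ba)=S(\ba)$ for large
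boxes, $D_Z$ is injective by Lemma~\ref{frame}(i). We use it to identify $S$
with the solution space $\tilde S$ of a new Laplace system. As
$V^\alpha\subset Z_\alpha(a)$ for large $a$, the elements of $V^\alpha$ vanish,
as solutions of the new system, on a half-space in the direction $\alpha$.

Suppose that no coordinate of $\bn$ lies in $[1,k]$. Put $\epsilon_i=+$ if
$n_i>k$ and $\epsilon_i=-$ if $n_i\leq0$. Then
\[
\Lambda(\bn)=\sum_\alpha\big(S_\alpha(n_\alpha)\cap S^0\big)
+\sum_iV^{\epsilon_ii},
\]
and by genericity $V=\bigoplus_iV^{\epsilon_ii}$. So $\Lambda(\bn)$ is the same
as for $g_\alpha=1$, and we may take $u_Z(\bn)=u(\bn)$ at these points.

Let $D$ be the operator on $\tilde S$ that deletes the layers $1,\dots,k$ in
every direction: $D\psi(\bn)=\psi(\tilde\bn)$, where $\tilde n_i=n_i$ for
$n_i\leq0$ and $\tilde n_i=n_i+k$ for $n_i>0$. It maps $\tilde S$ onto the
solutions of $\Delta_i\Delta_j\psi=0$. It is thus a Darboux transformation, and
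its kernel is $V$.

Now let $F$ be any Darboux transformation of $\tilde S$, and put
$W=V\cap\ker F$. We claim that $W=0$ or $W=V$. The elements of $FV^\alpha$
vanish on a half-space in the direction $\alpha$. By (S2), for any signs
$\epsilon_i$ the $N$ spaces $FV^{\epsilon_ii}$ are therefore independent. Hence
\[
W=\bigoplus_i\big(W\cap V^{\epsilon_ii}\big)\qquad\text{for all choices of signs.}
\]
Put $W_i=W\cap V^{i}$, and write $V^{-i}$ as the graph
$\{v+\sum_{j\neq i}R_{ji}v:\ v\in V^i\}$ of maps $R_{ji}:V^i\to V^j$. Decomposing
$v\in W_i$ with only the $i$-th sign negative, we find $R_{ji}W_i\subset W_j$.

Every family of $k\times k$ matrices $R_{ji}$ arises from some $g_\alpha$. So,
for generic $g_\alpha$, all the $R_{ji}$ are invertible. For $N\geq3$, moreover,
$R_{12}R_{21}$ and $R_{13}R_{31}$ generate the full matrix algebra: this is a
Zariski open condition, satisfied by $\operatorname{diag}(1,\dots,k)$ and a
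cyclic permutation. Hence $W_1$ is $0$ or $V^1$, which is also clear when $k=1$.
The claim follows from the invertibility of the $R_{ji}$.

Finally, the spaces $V\cap\ker(F_t\cdots F_1)$ increase from $0$ to $V$, so they
jump from $0$ to $V$ at a single $t$. For this $t$ we have
$\dim\ker F_t\geq Nk$, and Theorem~\ref{main}(c) bounds the order of $F_t$ from
below.
\end{proof}

\medskip
{\bf 7}.
We close with a dressing of the Cartesian lattice $\bx=\bn$ that is not strict.
Take $N$ generic solutions $\Omega^l(\bn)=\sum_j\Omega^l_j(n_j)$, and put
$\Phi=0$,
\[
Z_{-i}(a)=S_{-i}(a-1),\qquad
Z_i(a)=\begin{cases}S_i(a+1),&a<0,\\ S_i(a)\oplus\R\,\Omega^i,&a\geq0.\end{cases}
\]
In each instance of (F2) the spaces $S_\alpha$ form a direct sum, by (S3) at the
point $\bn+\be_1+\dots+\be_N$. Its codimension is the number of $\Omega^i$
present, and generic $\Omega^i$ span a complement. So this is a frame, with all
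$m_i=1$.

Given $\bn$, let $I=\{i:\ n_i\geq0\}$ and $\bp=\bn+\sum_{j\notin I}\be_j$. Let
${\cal W}$ be the matrix $(\Delta_i\Omega^l(\bp))_{i,l\in I}$, and let
${\cal W}_i$ be the same matrix with its row $i$ replaced by
$(\Omega^l(\bp))_{l\in I}$. Theorem~\ref{main} gives the quadrilateral lattice
\[
\bx'(\bn)=\bp-\sum_{i\in I}\frac{|{\cal W}_i|}{|{\cal W}|}\,\be_i .
\]
It is Cartesian in the negative orthant. In each of the other orthants it is an
iterated Levy transform, with its own set of solutions and its own size of
determinant. The theorem guarantees that the quadrilaterals across the walls
between these $2^N$ pieces are planar too.
\\[3mm]

{\bf Appendix:} It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{frame}]
Let $\bn\in B(\ba)$. Modulo $\Phi$, the sum $Z(\ba)$ is obtained from a
decomposition (F2) by lowering indices, and each unit step raises the
codimension by one. So it is direct and has codimension $1-|\ba|$. In particular
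$\Lambda(\bn)$ is a hyperplane. The functional $u_Z(\bn)$ vanishes on
$Z_\alpha(a)$ for $a\leq n_\alpha$, and by (F2) it does not vanish on
$Z_\alpha(n_\alpha+1)$.

We claim that the $u_Z(\bp)$, $\bp\in C(\bn)$, are independent. A nontrivial
relation must involve some point $\bp=\bn-k\be_\alpha$ with $k\geq1$; take the
largest such $k$ for this $\alpha$. Every other point $\bp'$ in the relation has
$p'_\alpha\geq p_\alpha+1$. So all the other functionals vanish on
$Z_\alpha(p_\alpha+1)$, while $u_Z(\bp)$ does not. This contradiction proves the
claim.

The $u_Z(\bp)$ with $\bp\in B(\ba)$ annihilate $Z(\ba)$, and $C(\bn)\cap B(\ba)$
has $1-|\ba|$ points. The functionals at these points therefore form a basis of
the annihilator, and (i) follows.

Apply this to an elementary quadrilateral. The annihilator has dimension three,
and any three of the four vertices lie on a cross. So the four functionals
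satisfy a relation with no zero coefficient, and every $D_Z\psi$ solves a system
\eqref{lap}. By (F1) and (S2), $u_Z(\bn)$ kills all the solutions that vanish on
some finite box, so it belongs to $U$. Since $S$ is the dual of $U$, the claim
shows that $D_Z\psi$ takes arbitrary values on any cross. Hence the new system
is compatible and $D_Z$ is onto.

The two inclusions in (ii) are clear from the definition of $D_Z$. If
$\Phi=\ker D_Z$, then the $Z_\alpha(a)$ and the larger spaces
$D_Z^{-1}S'_\alpha(a)$ both satisfy (F2), so they coincide.

For (iii), the functional $u_Z(\bn)$ annihilates
$\sum_\alpha Y_\alpha(n_\alpha-s_\alpha)$. By (i) it is a combination of the
$u_Y(\bn+\bv)$ with $v_\alpha\geq-s_\alpha$. These combinations define $F$,
which maps $D_YS$ onto $D_ZS$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inter}]
Choose any $Y(0)$ with the required properties. Suppose that $Y(a)$ has been
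chosen for some $a\geq0$. The space $Y(a)+A(a+1)$ lies in $Z(a+1)$ and contains
$A(a+1)$ with codimension at most one. So it is contained in an admissible
$Y(a+1)$.

Suppose now that $Y(a)$ has been chosen for some $a\leq0$. The space
$Y(a)\cap Z(a-1)$ has codimension at most one in $Y(a)$, while $A(a-1)$ has
codimension two. So it contains $A(a-1)$ properly, and therefore contains an
admissible $Y(a-1)$. In both cases consecutive members of $Y$ differ by one
dimension, as those of $A$ do.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} N. C. Affolter and A. Y. Fairley, \emph{Discrete Koenigs nets,
inscribed quadrics and autoconjugate curves}, arXiv:2510.26618.

\bibitem{bf} A. I. Bobenko and A. Y. Fairley, \emph{Circular nets with spherical
parameter lines and terminating Laplace sequences}, arXiv:2312.04341.

\bibitem{bk} L. V. Bogdanov and B. G. Konopelchenko, \emph{Lattice and
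$q$-difference Darboux--Zakharov--Manakov systems via $\bar\partial$-dressing
method}, J. Phys. A {\bf 28} (1995) L173.

\bibitem{dn} A. Doliwa and M. Nieszporski, \emph{Darboux transformations for
linear operators on two dimensional regular lattices}, arXiv:0905.3484.

\bibitem{ds} A. Doliwa and P. M. Santini, \emph{Multidimensional quadrilateral
lattices are integrable}, Phys. Lett. A {\bf 233} (1997) 365.

\bibitem{dsm} A. Doliwa, P. M. Santini and M. Ma\~nas, \emph{Transformations of
quadrilateral lattices}, J. Math. Phys. {\bf 41} (2000) 944.

\bibitem{hs} D. Hobby and E. Shemyakova, \emph{Classification of
multidimensional Darboux transformations: first order and continued type}, SIGMA
{\bf 13} (2017) 010.

\bibitem{lm} Q. P. Liu and M. Ma\~nas, \emph{Discrete Levy transformations and
Casorati determinant solutions of quadrilateral lattices},
arXiv:solv-int/9709007.

\bibitem{sh} E. Shemyakova, \emph{Classification of Darboux transformations for
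operators of the form $\partial_x\partial_y+a\partial_x+b\partial_y+c$},
Illinois J. Math. {\bf 64} (2020) 71.

\bibitem{sm} S. V. Smirnov, \emph{Factorization of Darboux--Laplace
transformations for discrete hyperbolic operators}, arXiv:1811.04506.

\bibitem{st} G. Strang, \emph{Groups of banded matrices with banded inverses},
Proc. Amer. Math. Soc. {\bf 139} (2011) 4255.

\end{thebibliography}

\end{document}
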